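# Normal modes and mode couplings of ion chains of any length in anharmonic traps.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the effects of trap anharmonicity on a linear chain of $N$ identical ions, in closed form for every $N$. For weak anharmonicity we obtain the frequency and amplitudes of the in-phase axial mode, with errors bounded independently of $N$. We also find all analytic potentials in which this frequency does not depend on the ion number. For the amplitude-dependent shifts we obtain six complete rows of the $3N\times3N$ cross-coupling matrix: those of the three in-phase modes, the stretch mode and the two rocking modes. To leading order, for arbitrary cubic and quartic trap terms, each entry is an explicit rational function of the mode frequencies, with no sum over the other modes of the chain. In a trap whose anharmonicity is uniform along its axis, and away from resonances, the thermal linewidth of a radial in-phase mode therefore falls as $N^{-1/2}$. A single setting of the quartic term reduces the coupling of the axial in-phase mode to every axial mode by a factor of at least 79, for all $N$.

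## 1. Introduction

Quantum logic with trapped ions needs shared motional modes with known and stable frequencies. Home, Hanneke, Jost, Leibfried and Wineland [1] identified two ways in which anharmonicity disturbs these modes. Weak anharmonicity acts over the length of the chain and changes the mode frequencies and eigenvectors. Strong anharmonicity acts over the excursion of an ion and makes the frequency of a mode $Z$ depend on the occupations of all modes,

$$\Delta f_Z=\sum_\alpha\chi_{Z\alpha}n_\alpha .$$

They solved the first problem analytically for two ions. For the second they gave a perturbative sum over modes and evaluated it numerically for one and two ions.

Less is known analytically about longer chains. The Coulomb cross-coupling of two ions was measured by Roos *et al* [2] and derived by Nie, Roos and James [3]. McAneny and Freericks [4] evaluated the perturbative sums numerically for 24 ions in a harmonic trap. The in-phase frequency of large crystals has been estimated by treating them as rigid [5]. Other work treats gates on an anharmonic mode [6, 7] and resonant three-phonon processes [8–10]. To our knowledge, none of this gives closed forms at general $N$ for the non-zero entries of $\chi$, or for the cubic shift of the in-phase frequency.

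Here we derive such forms. They reach a regime that numerical examples cannot settle, namely the behaviour as $N$ grows. It was suggested in [1] that the larger number of modes in a longer chain would worsen the cross-coupling error of a gate. For the modes and conditions treated in section 4.5, the thermal spread of the mode frequency instead decreases with $N$.

Our method rests on the homogeneity of the Coulomb interaction, which has been exploited before. Marquet, Schmidt-Kaler and James [8] used it to show that the cubic Coulomb tensor is diagonal when one index is the stretch mode. Equation (5) below extends their identity to all orders in the stretch and rocking coordinates. It is the trapped-ion version of a decomposition known for collinear orbits in celestial mechanics [11]. Homogeneity also underlies the known $N$-independence of breathing frequencies [12, 13].

Section 2 sets up the coordinates. Section 3 treats weak anharmonicity and applies the result to the measurements of [1]. Section 4 derives the cross-couplings, works through examples and bounds the thermal dephasing. We close with the limits of the results.

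## 2. Collective coordinates for a chain of identical ions

We consider $N\ge2$ ions of mass $m$ and charge $q$ in the pseudopotential approximation. The potential energy divided by $m$ is

$$U=\sum_iW(\mathbf r_i)+\omega_z^2l^3\sum_{i<j}\psi(\mathbf r_i-\mathbf r_j),\qquad \psi(\mathbf r)=\frac1{|\mathbf r|},\tag{1}$$

where $l^3=q^2/(4\pi\epsilon_0m\omega_z^2)$. The trap potential is analytic, with

$$W=\frac12\sum_a\omega_a^2r_a^2+\frac{\varepsilon}{6}\sum T_{abc}r_ar_br_c+\frac{\varepsilon^2}{24}\sum F_{abcd}r_ar_br_cr_d+\dots\tag{2}$$

The indices $a,b,c,d$ run over $x,y,z$. The term of degree $n$ carries a factor $\varepsilon^{n-2}$, which counts orders and is set to 1 in applications.

At $\varepsilon=0$ the ions lie on the $z$ axis at $z_i^0=lu_i$. The axial Hessian is $\omega_z^2A$, where

$$(Av)_i=v_i+2\sum_{j\ne i}\frac{v_i-v_j}{|u_i-u_j|^3}.$$

Let $e^{(p)}$ be the orthonormal eigenvectors of $A$ and $\mu_p$ its eigenvalues. The first two are [12]

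$$e^{(1)}_i=\frac1{\sqrt N},\quad\mu_1=1;\qquad e^{(2)}_i=\frac{z_i^0}{D},\quad\mu_2=3;\qquad D^2=\sum_i(z_i^0)^2 .$$

We write $\mathbf r_i=\sum_pe_i^{(p)}\mathbf X_p$ and call the three components of $\mathbf X_p$ *block* $p$. At equilibrium $\mathbf X_2=D\hat{\mathbf z}$ and the other blocks vanish. With $K_p=(\mu_p-1)\omega_z^2/2$, the modes $(p,a)$ have frequencies

$$\omega_{px}^2=\omega_x^2-K_p,\qquad\omega_{py}^2=\omega_y^2-K_p,\qquad\omega_{pz}^2=\omega_z^2+2K_p .\tag{3}$$

Block 1 holds the in-phase modes. Block 2 holds the stretch mode and the two rocking modes.

The Coulomb energy $U_C$ is simple in these coordinates. Put $\mathbf s=\mathbf X_2/D$ and $d_{ij}=z_i^0-z_j^0$. Then $\mathbf r_i-\mathbf r_j=d_{ij}\mathbf s+\mathbf y_{ij}$, where $\mathbf y_{ij}$ is linear in the blocks $p\ge3$. Homogeneity gives

$$\psi(d\,\mathbf s+\mathbf y)=\frac{d^2\psi(\mathbf s)+d\,\mathbf y\cdot\nabla\psi(\mathbf s)+\frac12\mathbf y\cdot\nabla\nabla\psi(\mathbf s)\,\mathbf y}{|d|^3}+O(y^3).$$

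Since $d_{ij}=D(e^{(2)}_i-e^{(2)}_j)$, all three sums over pairs follow from the eigenvalue equation for $A$, in the form

$$\omega_z^2l^3\sum_{i<j}\frac{(e_i^{(p)}-e_j^{(p)})(e_i^{(p')}-e_j^{(p')})}{|d_{ij}|^3}=K_p\delta_{pp'} .\tag{4}$$

The term linear in $\mathbf y$ drops out, and we obtain

$$U_C=\omega_z^2D^2\psi(\mathbf s)+\frac12\sum_{p\ge3}K_p\,\mathbf X_p\cdot\nabla\nabla\psi(\mathbf s)\,\mathbf X_p+O(X_{p\ge3}^3).\tag{5}$$

This is exact in $\mathbf X_2$ and does not contain $\mathbf X_1$.

Subscripts on $\psi$ will denote derivatives at $\hat{\mathbf z}$. Up to permutations and $x\leftrightarrow y$, the non-zero third and fourth derivatives are

$$\psi_{zzz}=-6,\quad\psi_{xxz}=3,\quad\psi_{zzzz}=24,\quad\psi_{xxzz}=-12,\quad\psi_{xxxx}=9,\quad\psi_{xxyy}=3 .\tag{6}$$

### 2.1. Motion along the axis

For ions confined to the axis we follow [1] and write $W=\omega_z^2V(z)$, with

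$$V(z)=\frac{z^2}{2}\left[1+\frac z{\lambda_3}+\frac{z^2}{\lambda_4^2}+\dots\right].$$

We allow $\lambda_4^{-2}$ to have either sign. Let $z_1<\dots<z_N$ be an equilibrium in this potential, and let $\langle\cdot\rangle$ denote the average over the ions. In units of $\omega_z^2$ the Hessian is $H=\mathrm{diag}\,V''(z_i)+C$, where

$$(Cv)_i=\sum_{j\neq i}w_{ij}(v_i-v_j),\qquad w_{ij}=\frac{2l^3}{|z_i-z_j|^3}.$$

The off-diagonal entries of $H$ are negative. By the Perron–Frobenius theorem, its lowest eigenvector is the only one whose components all have the same sign. This is the in-phase mode, and we write its frequency as $\Omega_N\omega_z$.

Force balance reads $(Cz)_i=2V'(z_i)$, and $C$ annihilates constants. For any linear function $\varphi(z)=1+gz$, the vector $\varphi_i=\varphi(z_i)$ therefore satisfies the exact identity

$$(H\varphi)_i=\varphi(z_i)V''(z_i)+2gV'(z_i)=(\varphi V)''(z_i).\tag{7}$$

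## 3. Weak anharmonicity – the in-phase mode of $N$ ions

### 3.1. Frequency and amplitudes

We first bound the gap above the in-phase mode. *If $V''\ge h$ on $[z_1,z_N]$, the second eigenvalue of $H$ is at least $3h$.*

To see this, let $\Delta v$ be the vector of differences $v_{k+1}-v_k$. Because $C$ annihilates constants, $\Delta Cv=G\Delta v$ for a matrix $G$ whose eigenvalues are the non-zero eigenvalues of $C$. Its off-diagonal entries are

$$G_{ik}=\sum_{j\le k}(w_{i+1,j}-w_{ij})\quad(k<i),\qquad G_{ik}=\sum_{j>k}(w_{ij}-w_{i+1,j})\quad(k>i).$$

These are negative, since $w_{ij}$ decreases with distance. Force balance gives

$$(G\Delta z)_i=2[V'(z_{i+1})-V'(z_i)]\ge2h(\Delta z)_i .$$

The similar matrix $G_{ik}(\Delta z)_k/(\Delta z)_i$ thus has negative off-diagonal entries and row sums of at least $2h$. By Gershgorin's theorem its eigenvalues are at least $2h$. The claim follows from $H\ge h+C$.

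Now suppose that $\varphi>0$ on the chain. Let $\bar\rho$ and $\mathrm{var}\,\rho$ be the mean and variance of $\rho_i=(\varphi V)''(z_i)/\varphi_i$, taken with weights proportional to $\varphi_i^2$. By (7), these equal the mean and variance of $H$ in the trial vector $\varphi$.

Temple's inequality [14] states that the lowest eigenvalue of a symmetric matrix is at least $\text{mean}-\text{variance}/(\nu-\text{mean})$, for any $\nu$ that exceeds the mean and does not exceed the second eigenvalue. Combining it with the variational upper bound gives

$$\bar\rho-\frac{\mathrm{var}\,\rho}{3h-\bar\rho}\le\Omega_N^2\le\bar\rho\qquad\text{whenever }3h>\bar\rho .\tag{8}$$

No expansion in the anharmonicity has been made in (8).

We choose $g=-3/(2\lambda_3)$ from here on. This removes the linear term from

$$R(z)\equiv(\varphi V)''-\varphi=\left(\frac6{\lambda_4^2}-\frac9{\lambda_3^2}\right)z^2+O(z^3).\tag{9}$$

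Let $\Lambda=\max_i|z_i|$. Then $\rho_i=1+R(z_i)/\varphi_i$, $h=1+O(\Lambda)$ and $\mathrm{var}\,\rho=O(\Lambda^4)$. Hence

$$\boxed{\;\Omega_N=1+\left(\frac3{\lambda_4^2}-\frac9{2\lambda_3^2}\right)\langle z^2\rangle+O(\Lambda^3).\;}\tag{10}$$

The angle $\vartheta$ between $\varphi$ and the true eigenvector obeys

$$\sin^2\vartheta\le\frac{\bar\rho-\Omega_N^2}{3h-\Omega_N^2}=O(\Lambda^4).$$

The ion amplitudes are therefore proportional to $1-3z_i/(2\lambda_3)$, with an error $O(\Lambda^2)$ in the normalized vector. All constants in these estimates depend on $V$ alone, and not on $N$ or $l$.

### 3.2. Example: chains of up to eight ions

At fixed $N$ we may replace $\langle z^2\rangle$ by $l^2\langle u^2\rangle$ to leading order. For two ions $\langle u^2\rangle=2^{-4/3}$, and (10) reproduces the cubic and quartic shifts of [1]. The positions tabulated in [12] give:

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
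|---|---|---|---|---|---|---|---|---|
| $\langle u^2\rangle$ | 0 | 0.40 | 0.77 | 1.14 | 1.49 | 1.83 | 2.16 | 2.48 |

The nearly constant step of about 0.35 accounts for the linear dependence on ion number measured in [1].

That measurement gave $-2.59$ kHz per ion at 2.7 MHz, with $l=3.8\ \mu$m. The bracket in (10) is then about $-1.9\times10^{-4}\ \mu\mathrm m^{-2}$. The separately measured $\lambda_3=-230\ \mu$m supplies $-0.85\times10^{-4}\ \mu\mathrm m^{-2}$. Within the one-dimensional model, and neglecting higher terms, the data therefore imply a negative quartic coefficient, $\lambda_4^{-2}\approx-(170\ \mu\mathrm m)^{-2}$. The electrode simulation in [1] gave $\lambda_4=250\ \mu$m.

### 3.3. Nulling the dependence on ion number

In a harmonic well $\Omega_N=1$ for all $N$. We now find every potential with this property. Scaling all axial voltages together changes $l$ and leaves $V$ fixed, so we treat $l$ as a free parameter.

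*For analytic $V$, one has $\Omega_2=\Omega_3=1$ for all sufficiently small $l$ if and only if*

$$V(z)=\frac{z^2}{2}\,\frac{1-z/(2\lambda_3)}{1-3z/(2\lambda_3)} .\tag{11}$$

*In this well, taken on the region $\varphi>0$, one has $\Omega_N=1$ exactly for every $N$ and every $l$.*

The harmonic case is $1/\lambda_3=0$. Otherwise (11) equals $(\varphi^2-3+2/\varphi)/(6g^2)$, which is a harmonic well with a repulsive point charge at its centre.

Equation (11) is the solution of $R\equiv0$ with $V(0)=V'(0)=0$. Sufficiency is then immediate: (7) gives $H\varphi=\varphi$, and $\varphi$ is positive. This mode is a uniform breathing motion about the charge, of the type studied in [13].

For the converse, suppose that $\Omega_2=\Omega_3=1$ and that $R=\sum_{j\ge k}r_jz^j$ with $r_k\ne0$. By (9), $k\ge2$. The scaled positions $z_i/l$ and the matrix $H$ are analytic in $l$, and tend to $u_i$ and $A$ as $l\to0$. Let $\Pi$ project orthogonally to $\varphi$, and let $R$ also denote the vector $R(z_i)$. Eliminating the range of $\Pi$ from the eigenvalue equation gives

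$$\langle\varphi^2\rangle(\Omega_N^2-1)=\langle\varphi R\rangle-\frac1N\,\Pi R\cdot(\Pi H\Pi-\Omega_N^2)^{-1}\Pi R .\tag{12}$$

The last term is $O(l^{2k})$. If $k$ were even, the leading term $r_kl^k\langle u^k\rangle$ could not vanish. So $k$ is odd and $k\ge3$.

Let $v_nz^n$ be the lowest anharmonic term in $V'$. If $g\ne0$, then $n=2$ and $v_2=-g$. If $g=0$, then $R=V''-1$, so $n=k+1$ and $v_n=r_k/(k+1)$. In both cases $n$ is even, and linearizing the force balance gives

$$z/l=u-v_nl^{n-1}A^{-1}u^n+O(l^n),$$

where powers of $u$ are taken componentwise.

For $N=2$ the vector $u^n$ is constant. For $N=3$ it is proportional to $\frac23(1,1,1)+\frac13(1,-2,1)$, and these two vectors have eigenvalues $1$ and $29/5$. On the outer ions, therefore, $A^{-1}u^n=\theta_Nu^n$, with

$$\theta_2=1,\qquad\theta_3=\frac23+\frac13\cdot\frac5{29}=\frac{21}{29}.$$

Since $\langle u^k\rangle=0$ and the central ion has $u=0$,

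$$\langle z^k\rangle=-kv_n\theta_N\langle u^{k+n-1}\rangle\,l^{k+n-1}+O(l^{k+n}).\tag{13}$$

*Case $g\ne0$.* The coefficient of $l^{k+1}$ in (12) is

$$\langle u^{k+1}\rangle\,[\,r_{k+1}+gr_k+kgr_k\theta_N\,].$$

Because $\theta_2\ne\theta_3$, it cannot vanish for both values of $N$.

*Case $g=0$.* Odd terms of $R$ first contribute to (12) at order $l^{2k}$. Hence $R$ has no even term of degree below $2k$, since the lowest such term could not be cancelled. For $N=2,3$ the vector $u^k$ is proportional to $u$, on which $(A-1)^{-1}=\frac12$. The coefficient of $l^{2k}$ is then

$$\langle u^{2k}\rangle\left[r_{2k}-\frac{k}{k+1}r_k^2\theta_N-\frac12r_k^2\right].$$

Again it cannot vanish for both values of $N$.

Both cases are contradictory, so $R\equiv0$, which proves the statement. A frequency that is independent of ion number thus does not certify a harmonic trap. It does so when combined with a null measurement of the cubic term, such as the ion-order test of [1].

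## 4. Strong anharmonicity – cross-couplings in closed form

We return to three dimensions. As usual in non-degenerate perturbation theory, we assume that the $3N$ frequencies (3) are positive and distinct, and that there is no resonance $\omega_\gamma=\omega_\alpha+\omega_\beta$.

### 4.1. Perturbation theory

Let subscripts on $U$ denote derivatives at equilibrium along normalized mode vectors. The matrix $\chi$ of [1] is first order in the fourth derivatives and second order in the third derivatives. It can be written as

$$\chi_{Z\alpha}=\frac{\hbar\,B_{Z\alpha}}{8\pi m\,\omega_Z\omega_\alpha(1+\delta_{Z\alpha})},\tag{14}$$

$$B_{Z\alpha}=U_{ZZ\alpha\alpha}-\sum_\gamma\frac{U_{ZZ\gamma}U_{\alpha\alpha\gamma}}{\omega_\gamma^2}-\sum_\gamma U_{Z\alpha\gamma}^2\,S(\omega_\gamma;\omega_Z,\omega_\alpha),\tag{15}$$

where $\gamma$ runs over all modes and

$$S(\omega;\omega',\omega'')=\sum_\pm\frac1{\omega^2-(\omega'\pm\omega'')^2},\qquad S(\omega;\omega',\omega)=\frac2{4\omega^2-\omega'^2}.$$

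This is the shift formula of [1] regrouped, with each pair of spectator modes counted once in its three-mode sum.

The factors can be checked classically. Let modes $Z\ne\alpha$ have amplitudes $A_Z$ and $A_\alpha$. The quartic term averages to $U_{ZZ\alpha\alpha}A_Z^2A_\alpha^2/16$. Mode $\gamma$ feels a static force $-(U_{ZZ\gamma}A_Z^2+U_{\alpha\alpha\gamma}A_\alpha^2)/4$, and forces of amplitude $U_{Z\alpha\gamma}A_ZA_\alpha/2$ at $\omega_Z\pm\omega_\alpha$. Including its response gives an energy $mB_{Z\alpha}A_Z^2A_\alpha^2/16$. The corresponding self term is $mB_{ZZ}A_Z^4/64$. Setting $A_\alpha^2=2\hbar n_\alpha/(m\omega_\alpha)$ gives (14).

### 4.2. Stretch and rocking modes

Take $\varepsilon=0$, $Z=(2,a)$ and $\alpha=(p,b)$ with $p\ge2$. Equation (5), with $K_2=\omega_z^2$, supplies every derivative that enters (15):

- $U_{ZZ\alpha\alpha}=K_p\psi_{aabb}/D^2$.
- $U_{ZZ\gamma}$ is non-zero only for $\gamma=(2,z)$, where it equals $\omega_z^2\psi_{aaz}/D$. For this $\gamma$, $U_{\alpha\alpha\gamma}=K_p\psi_{bbz}/D$.
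- $U_{Z\alpha\gamma}$ is non-zero only for $\gamma=(p,c)$, where it equals $K_p\psi_{abc}/D$.

The omitted terms of (5) do not contribute. Therefore

$$\boxed{\;D^2B_{2a,pb}=K_p\left(\psi_{aabb}-\tfrac13\psi_{aaz}\psi_{bbz}\right)-K_p^2\sum_c\psi_{abc}^2\,S(\omega_{pc};\omega_{2a},\omega_{pb}).\;}\tag{16}$$

For $p=1$ both sides vanish. Inserting (6) gives

$$\begin{aligned}
D^2B_{2z,pz}&=6\omega_z^2\,\frac{\mu_p(\mu_p-1)}{4\mu_p-3},\\
D^2B_{2z,px}&=-6K_p-\frac{18K_p^2}{4\omega_{px}^2-3\omega_z^2},\\
D^2B_{2x,pz}&=-6K_p-9K_p^2\,S(\omega_{px};\omega_{2x},\omega_{pz}),\\
D^2B_{2x,px}&=6K_p-9K_p^2\,S(\omega_{pz};\omega_{2x},\omega_{px}),\\
B_{2x,py}&=0,
\end{aligned}\tag{17}$$

and the same with $x\leftrightarrow y$.

For $N=2$ the second line is the coupling derived in [3]. The last line explains the zero between the two rocking modes in the Coulomb matrix of [1]. It also shows that a rocking mode is uncoupled from every mode of the other radial direction, for all $N$.

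Spatial inversion sends $\varepsilon$ to $-\varepsilon$, so every $B_{Z\alpha}$ is even in $\varepsilon$. Trap anharmonicity therefore corrects (16) only at order $\varepsilon^2$.

### 4.3. In-phase modes

The in-phase rows vanish in a harmonic trap and begin at order $\varepsilon^2$. At this order the trap mixes block 1 with block 2, so the Coulomb nonlinearity contributes as well. Define, for a given direction $a$,

$$\beta_c=\frac{T_{acz}}{\omega_a^2-\omega_{2c}^2},\qquad J=F_{aazz}+\sum_c\left(2T_{acz}\beta_c+\omega_z^2\psi_{ccz}\beta_c^2-\frac{T_{aac}T_{zzc}}{\omega_c^2}\right).\tag{18}$$

Neither quantity depends on $N$. *For every $N$, $p$, $a$ and $b$, we have $B_{1a,pb}=\varepsilon^2\mathcal B/N+O(\varepsilon^4)$, where*

$$\boxed{\begin{aligned}\mathcal B={}&F_{aabb}-\sum_c\frac{T_{aac}T_{bbc}}{\omega_c^2}+K_p\left(\sum_c\psi_{bbcc}\beta_c^2-\frac{\psi_{bbz}J}{3\omega_z^2}\right)\\&-\sum_c\Big(T_{abc}+K_p\sum_d\psi_{bcd}\beta_d\Big)^2S(\omega_{pc};\omega_a,\omega_{pb}).\end{aligned}}\tag{19}$$

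The sums run over three Cartesian directions only. Apart from the factor $1/N$, the chain enters through the single number $\mu_p$. We derive (19) in three steps.

*Terms that do not contribute.* Put $M_{ab}=\sum_{p\ge2}X_{pa}X_{pb}$. The anharmonic part of the trap energy is

$$\varepsilon(P_1+P_2)+\varepsilon^2(P_3+P_4+P_5)+O(\varepsilon^3),$$

where

$$\begin{aligned}P_1&=\frac1{\sqrt N}\sum T_{abc}X_{1a}\left(\tfrac16X_{1b}X_{1c}+\tfrac12M_{bc}\right),\\P_3&=\frac1N\sum F_{abcd}X_{1a}X_{1b}\left(\tfrac1{24}X_{1c}X_{1d}+\tfrac14M_{cd}\right).\end{aligned}\tag{20}$$

The polynomials $P_2$ and $P_5$ do not contain $\mathbf X_1$, and $P_4$ is linear in $\mathbf X_1$.

Give each $P_k$ its own coefficient $\eta_k$. Under our assumptions $B_{1a,pb}$ is analytic in these coefficients near zero. It vanishes when $\eta_1=\eta_3=\eta_4=0$, because block 1 is then a decoupled harmonic oscillator. It is also unchanged by the substitution $\mathbf X_1\to-\mathbf X_1$, which reverses $\eta_1$ and $\eta_4$.

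Through order $\varepsilon^2$, the only monomials with both properties are $\eta_1^2$ and $\eta_3$. We may therefore discard $P_2$, $P_4$ and $P_5$.

*Equilibrium and eigenvectors.* By (5) and (20), the remaining potential has no term linear in the blocks $p\ge3$, and no bilinear term joining two different such blocks. These blocks stay at zero and decouple in the Hessian $\mathcal H$. The other equilibrium coordinates are

$$X_{1c}=-\frac{\varepsilon D^2T_{czz}}{2\sqrt N\omega_c^2}+O(\varepsilon^3),\qquad\mathbf X_2=D\hat{\mathbf z}+O(\varepsilon^2).$$

The only first-order change in the Hessian is

$$\mathcal H_{1c,2d}=\varepsilon DT_{cdz}/\sqrt N .\tag{21}$$

The eigenvector of $Z=(1,a)$ thus acquires the components $\varepsilon D\beta_c/\sqrt N$ in block 2.

*The three terms of (15).* We contract (5) and (20) with this eigenvector and with that of $\alpha=(p,b)$. The first term is

$$U_{ZZ\alpha\alpha}=\frac{\varepsilon^2}N\Big(F_{aabb}+K_p\sum_c\psi_{bbcc}\beta_c^2\Big)+O(\varepsilon^3).\tag{22}$$

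Write $U_{ZZ\bullet}$ for the vector obtained by leaving the third index free. The first sum in (15) is $U_{\alpha\alpha\bullet}\cdot y$, where $\mathcal Hy=U_{ZZ\bullet}$. The vector $U_{ZZ\bullet}$ lies in blocks 1 and 2, where it is $O(\varepsilon)$ and $O(\varepsilon^2)$ respectively. To leading order,

$$U_{ZZ,1c}=\frac{\varepsilon T_{aac}}{\sqrt N},\qquad U_{ZZ,2z}=\frac{\varepsilon^2D}N\Big[F_{aazz}+\sum_c\big(2T_{acz}\beta_c+\omega_z^2\psi_{ccz}\beta_c^2\big)\Big].$$

Solving with (21) gives

$$y_{1c}=\frac{\varepsilon T_{aac}}{\sqrt N\omega_c^2},\qquad y_{2z}=\frac{\varepsilon^2DJ}{3N\omega_z^2}.$$

The leading components of $U_{\alpha\alpha\bullet}$ are $\varepsilon T_{bbc}/\sqrt N$ in block 1 and $K_p\psi_{bbz}\delta_{cz}/D$ in block 2. The components $y_{2x}$ and $y_{2y}$ are therefore not needed, and

$$U_{\alpha\alpha\bullet}\cdot y=\frac{\varepsilon^2}N\left(\sum_c\frac{T_{aac}T_{bbc}}{\omega_c^2}+\frac{K_p\psi_{bbz}J}{3\omega_z^2}\right)+O(\varepsilon^3).\tag{23}$$

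Finally, $U_{Z\alpha\bullet}$ is $O(\varepsilon^2)$ outside block $p$, while inside it

$$U_{Z\alpha,pc}=\frac\varepsilon{\sqrt N}\Big(T_{abc}+K_p\sum_d\psi_{bcd}\beta_d\Big)+O(\varepsilon^2).\tag{24}$$

The second sum in (15) can thus be evaluated with the unperturbed modes.

When $p=1$ or $2$, the eigenvector of $\alpha$ also has an $O(\varepsilon)$ component in the other of these blocks. This enters only the stated remainders. Indeed, every third derivative involving block 1 is $O(\varepsilon)$, every such fourth derivative is $O(\varepsilon^2)$, and a third derivative with exactly two indices in block 1 is $O(\varepsilon^2)$.

Inserting (22)–(24) into (15) gives (19). The remainder is $O(\varepsilon^4)$ because $B$ is even in $\varepsilon$.

### 4.4. Example cases

#### 4.4.1. Example 1: anharmonicity that is uniform along the axis.

Suppose that the anharmonic part of $W$ depends only on $x$ and $y$. This models the long radiofrequency rails of a surface-electrode trap. The equilibrium and the modes are then those of the harmonic trap, and $\beta_c=J=0$. The Coulomb energy drops out of every derivative along block 1, so (22)–(24) have no remainders. For radial $a$ and $b$, the coefficient (15) is exactly

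$$NB_{1a,pb}=F_{aabb}-\sum_{c=x,y}\left[\frac{T_{aac}T_{bbc}}{\omega_c^2}+T_{abc}^2\,S(\omega_{pc};\omega_a,\omega_{pb})\right],\tag{25}$$

and it vanishes if $a$ or $b$ is axial.

The stretch row of (16) is also exact here. Every derivative that enters it has an axial index, and so has no contribution from the trap anharmonicity.

At $p=1$, both (19) and (25) give the single-ion couplings divided by $N$. This agrees with the numerical matrices of [1], where the single-ion values $-2.9$, $-2.7$ and $-0.9$ Hz become $-1.4$, $-1.3$ and $-0.4$ Hz for two ions.

#### 4.4.2. Example 2: suppressing the axial couplings.

For an axial potential with $T_{xzz}=T_{yzz}=0$, put $T=T_{zzz}=3\omega_z^2/\lambda_3$ and $F=F_{zzzz}=12\omega_z^2/\lambda_4^2$. Then $\beta_z=-T/(2\omega_z^2)$ and $J=F-7T^2/(2\omega_z^2)$. For $a=b=z$, equation (19) becomes

$$\mathcal B=\mu_pF-\frac{T^2}{2\omega_z^2}\left[\mu_p+1+\frac{(3\mu_p-1)^2}{4\mu_p-1}\right].$$

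To leading order, therefore,

$$\chi_{1z,pz}=\frac{3\hbar\sqrt{\mu_p}}{2\pi mN(1+\delta_{p1})}\left(\frac1{\lambda_4^2}-\frac{\Gamma_p}{\lambda_3^2}\right),\qquad\Gamma_p=\frac{39}{32}+\frac3{32(4\mu_p-1)} .\tag{26}$$

Since $\Gamma_1\ne\Gamma_2$, a quartic term cannot cancel a cubic one for all modes at once. However, $39/32<\Gamma_p\le40/32$ for every mode of every chain. Choosing

$$\lambda_3^2/\lambda_4^2=195/158\tag{27}$$

multiplies each purely cubic coupling in (26) by $1-195/(158\Gamma_p)$, whose magnitude is at most $1/79$.

This condition differs from $\lambda_3^2/\lambda_4^2=3/2$, which nulls the static shift (10). Couplings to radial modes involve other trap coefficients and follow from (19).

#### 4.4.3. Example 3: a harmonic well with a central charge.

This case provides a three-dimensional check of (19). Let the trap minimum lie on the positive $z$ axis, at a distance $R_0$ from the charge. Then

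$$T_{abc}=\frac{\omega_z^2\psi_{abc}}{3R_0},\qquad F_{abcd}=\frac{\omega_z^2\psi_{abcd}}{3R_0^2},\qquad\beta_c=\frac{\delta_{ac}}{R_0},\qquad J=\frac{\omega_z^2\psi_{aaz}}{R_0^2}.$$

Equation (19) collapses to the form (16), with the coefficients $K_p$ replaced by $K_p+\omega_z^2/3$, $D^2$ by $NR_0^2$, and $\omega_{2a}$ by $\omega_a$. This is the expected form, because the in-phase modes of this trap are stretch and rocking motions about the charge.

### 4.5. Thermal dephasing in long chains

Let the modes have independent thermal occupations at temperatures no higher than $T_D$. Then $\mathrm{var}\,n_\alpha\le(k_BT_D/\hbar\omega_\alpha)^2$. By (14), the standard deviation $\sigma_Z$ of $\Delta f_Z$ satisfies

$$\sigma_Z\le\frac{k_BT_D}{8\pi m\omega_Z}\Big[\sum_\alpha\big(B_{Z\alpha}/\omega_\alpha^2\big)^2\Big]^{1/2}.\tag{28}$$

Consider first a radial in-phase mode in the trap of example 1. Suppose that all radial frequencies lie in a band $[\omega_-,\omega_+]$ with $\omega_+<2\omega_-$. If $\omega_x$ and $\omega_y$ differ by less than a factor of two, this can be maintained for any $N$ by lowering $\omega_z$.

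Each denominator of $S$ in (25) then has magnitude at least $\omega_+(2\omega_--\omega_+)$. If $T_*$ and $F_*$ bound the magnitudes of the tensor components,

$$N|B_{1a,pb}|\le B_*\equiv F_*+T_*^2\left[\frac2{\omega_-^2}+\frac4{\omega_+(2\omega_--\omega_+)}\right].$$

Only the $2N$ radial modes contribute, so

$$\sigma_{1a}\le\sqrt{\frac2N}\;\frac{k_BT_DB_*}{8\pi m\omega_-^3}.\tag{29}$$

The exponent cannot be improved in general. As $\omega_z\to0$, the right side of (25) tends to its single-ion value for every $p$, so $2N$ terms of order $N^{-2}$ enter the variance.

Now consider the stretch mode in the same trap, and suppose that $\omega_{px},\omega_{py}\ge\omega_{pz}$ for all $p$. Then $\omega_{px}^2>2K_p$ and $4\omega_{px}^2-3\omega_z^2>8K_p$, and likewise for $y$. By (17), $D^2|B|/\omega_\alpha^2$ is less than $3/2$ for each axial mode and less than $33/8$ for each radial mode. The sum in (28) is therefore less than $37N/D^4$, which gives

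$$\frac{\sigma_{2z}}{f_{2z}}\le\frac{\sqrt{37}}{12}\,\frac{k_BT_D}{\sqrt N\,E_1}.\tag{30}$$

Here $f_{2z}=\omega_{2z}/2\pi$, and $E_1=m\omega_z^2D^2/N$ is the Coulomb energy per ion.

For the single-mode two-qubit gate analysed in [1], the infidelity at detuning $\delta$ is $3\pi^4/\delta^2$ times the mean-square frequency error. If the drive is calibrated to the mean mode frequency, this equals $3\pi^4\sigma_Z^2/\delta^2$.

By (29), this error falls as $1/N$ at fixed $\delta$ for a gate on a radial in-phase mode. At fixed laser intensity, $\delta^2\propto1/N$ through the Lamb-Dicke parameter, and the error stays bounded. In neither case does it accumulate with the number of spectator modes.

## 5. Conclusion.

The two-ion formulas for the in-phase frequency and amplitudes extend to chains of any length, with errors that are uniform in the ion number. Apart from the harmonic well, exactly one family of analytic potentials makes this frequency independent of $N$. Six rows of the cross-coupling matrix reduce to the closed forms (16) and (19). These yield a trap design condition that works for all $N$, and dephasing bounds that improve as ions are added.

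The results assume identical ions and the pseudopotential approximation. We have not obtained closed forms for couplings between two modes that both have $p\ge3$. The $\varepsilon$ remainders in section 4 are estimated at fixed $N$, although they vanish in the cases used for (29) and (30). Those bounds concern dispersive frequency shifts only. Resonant phonon exchange, heating and off-resonant driving of neighbouring modes are separate sources of error in long chains.
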